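# The exact number of joints in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Write $n=\binom a2+b$ with $0\le b<a$. We prove that, for all sufficiently large $n$, the maximum number of joints of $n$ lines in $\mathbb R^3$ is exactly $\binom a3+\binom b2$. We also prove a stability theorem: a configuration with nearly the maximum number of joints consists almost entirely of the intersection lines of about $\sqrt{2n}$ planes. The formula fails for $n=12$, and its analogue fails for infinitely many $n$ in every dimension $d\ge4$.

## 1. Introduction

A *joint* of a set of lines in $d$-space is a point on $d$ of the lines with linearly independent directions. Let $J_d(n)$ be the maximum number of joints of $n$ lines in $\mathbb R^d$.

### Previous results

Guth and Katz [GK1] proved that $J_3(n)=\Theta(n^{3/2})$. Kaplan, Sharir and Shustin [KSS] and Quilodrán [Q] proved that $J_d(n)=\Theta(n^{d/(d-1)})$. Yu and Zhao [YZ] found the sharp leading constant. In three dimensions, over any field, their bound on the number $J$ of joints is
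$$J\le \tfrac{\sqrt2}{3}\,n^{3/2}.\tag{1}$$

The best previous bound is due to Chao and Yu [CY]: if $n=\binom{x}{d-1}$ for a real $x\ge d$, then $J_d(n)\le\binom xd$. They showed that equality holds only when $x$ is an integer and the lines come from $x$ hyperplanes in general position. They point out that their theorem gives no stability statement.

For other values of $n$, Yu and Zhao [YZ, §3] remarked that the Kruskal–Katona theorem suggests the exact answer. Let $K_d(n)$ be the maximum number of complete subgraphs on $d$ vertices in a $(d-1)$-uniform hypergraph with $n$ edges. In particular,
$$K(n):=K_3(n)=\binom a3+\binom b2\qquad\text{for } n=\binom a2+b,\quad 0\le b<a .$$
For planes $H_0,\dots,H_a$ in general position, the lines $H_i\cap H_j$ $(1\le i<j\le a)$ and $H_0\cap H_i$ $(1\le i\le b)$ form $K(n)$ joints. Fitch [F] proved the matching upper bound, for large $n$, in the special case given by the partial shadow problem of Bollobás and Eccles [BE]; see [CY, §1.5].

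### New results

**Theorem 1 (exact bound).** There is an $n_0$ such that, for $n\ge n_0$, any $n$ lines in three-dimensional space over a field of characteristic zero form at most $K(n)$ joints. In particular, $J_3(n)=K(n)$ for all $n\ge n_0$.

The Chao–Yu bound exceeds $K(n)$ by $b(a-b)/2+O(a)$, which can be as large as $(1/4+o(1))n$. Theorem 1 closes this gap. By generic projection, it also gives the exact maximum number of the "3-joints" of [KSS] in every dimension $d\ge3$, for $n\ge n_0$.

**Theorem 2 (stability).** For every $\varepsilon>0$ there is an $\eta>0$ with the following property. If $n\ge1/\eta$ lines in $\mathbb P^3(\mathbb C)$ form at least $(1-\eta)\frac{\sqrt2}{3}n^{3/2}$ joints, then there is a set of at most $(1+\varepsilon)\sqrt{2n}$ planes such that all but $\varepsilon n$ of the lines lie on exactly two of them.

Chao and Yu observed that a small example from [BE] beats the generic hyperplane construction. The next result shows that Theorem 1 extends neither to all $n$ nor to any higher dimension.

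**Theorem 3.** We have $J_3(12)\ge12>K(12)$. For each $d\ge4$, we have $J_d(n)>K_d(n)$ for infinitely many $n$.

We do not compute $n_0$, and we do not improve the upper bound of [CY] for $d\ge4$.

### Quoted tools and conventions

A finite configuration in characteristic zero is defined over a field that embeds in $\mathbb C$. We therefore work in $\mathbb P^3(\mathbb C)$, passing when convenient to a general affine chart.

At each joint we fix three non-coplanar lines through it, and say that the joint *uses* them. A smooth surface cannot contain all three.

Besides (1) and textbook facts, we use the following results. The numbering refers to the arXiv versions.

* **(F1)** [YZ, Lemmas 2.3 and 2.4] Suppose a set of $J$ joints is connected under the relation of using a common line. Then there are reals $\alpha_p,\gamma_\ell$ such that the numbers $\beta_{p\ell}=\alpha_p-\gamma_\ell$, defined when $p$ uses $\ell$, are positive and satisfy $\sum_p\beta_{p\ell}=1$ for each used line and $\prod_\ell\beta_{p\ell}=W$ for each joint. Here $W\ge1/(6J)$ does not depend on $p$.
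* **(F2)** (Monge–Salmon–Cayley; see [Ko, Theorem 13] and the preceding discussion.) An irreducible surface is ruled if, at its general point, some line meets it with multiplicity at least four.
* **(F3)** [Ko, Proposition 55] Let $X$ be an irreducible ruled surface other than a plane, a cone or a smooth quadric. With at most two exceptions, each line on $X$ meets at most $\deg X$ other lines on $X$.
* **(F4)** ([GK2]; [Ko, Theorem 6]) If no plane or irreducible quadric contains more than $B$ of $m$ given lines, then the lines have $O(m^{3/2}+Bm)$ intersection points.

We argue along sequences of line sets $L$ with a parameter $a\to\infty$. A sequence is *near-extremal* if its numbers of lines and joints satisfy
$$n=(\tfrac12+o(1))a^2,\qquad J=(\tfrac16+o(1))a^3.$$
"Almost all" means all but $o(a^2)$ lines, or all but $o(a^3)$ joints. Error terms are uniform over the objects for which they are asserted. Throughout Sections 2–4, $L$ is near-extremal.

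## 2. A surface that is double along almost all lines

For a nonzero polynomial $g$, let $\mu_p(g)$ and $\mu_\ell(g)$ be its orders of vanishing at a point $p$ and along a line $\ell$. At a joint $p$ using $\ell_1,\ell_2,\ell_3$, take these lines as coordinate axes and put
$$w_i(g)=\mu_p(g)-\mu_{\ell_i}(g)\ge0.$$
These quantities are additive under multiplication. A monomial of lowest degree in $g$ has $x_i$-exponent at most $w_i(g)$. Hence
$$\sum_i w_i(g)\ge\mu_p(g),\qquad\text{equivalently}\qquad\sum_i\mu_{\ell_i}(g)\le2\mu_p(g).\tag{2}$$
Some derivative of $g$ of order $\mu_\ell(g)$ has nonzero restriction to $\ell$. Counting its zeros gives
$$\sum_{p\in\ell}\bigl(\mu_p(g)-\mu_\ell(g)\bigr)\le\deg g.\tag{3}$$

**Lemma 4.**

1. Any $o(a^2)$ lines are used by only $o(a^3)$ joints.
2. If $\mathcal J'$ contains almost all joints, then almost every line is used by at least $(1-o(1))a$ joints of $\mathcal J'$.
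3. There are $B>0$ and a nonzero polynomial $f$ of degree at most $aB$ such that $\mu_p(f)\ge(3-o(1))B$ at almost all joints.

*Proof.* Suppose the connected components, in the sense of (F1), use $n_1\ge n_2\ge\cdots$ lines. By (1),
$$J\le\tfrac{\sqrt2}3\sum_i n_i^{3/2}\le\tfrac{\sqrt2}3\,n\sqrt{n_1}.\tag{4}$$
So one component has almost all lines, and by (1) it has almost all joints. Restrict to it and apply (F1).

By the AM–GM inequality, $3JW^{1/3}\le\sum_{p,\ell}\beta_{p\ell}=n$. Since $W\ge1/(6J)$, we get $W=(1+o(1))a^{-3}$, and the inequality is asymptotically tight. Hence almost all joints are *typical*, meaning that their three weights are $(1+o(1))/a$. Each line is used by at most $(1+o(1))a$ typical joints, and the average over the lines is $(1+o(1))a$. This proves parts 1 and 2.

At a typical joint, the three numbers $\gamma_\ell$ differ by at most $\varepsilon/a$, where $\varepsilon\to0$. Cut $\mathbb R$ into intervals of length $\sqrt\varepsilon/a$ with a random offset. For some offset, almost every joint has its three numbers $\gamma_\ell$ in a common interval. By the argument in (4), a single interval contains $\gamma_\ell$ for almost all lines. After translating all $\alpha_p$ and $\gamma_\ell$ by a constant, we therefore have $\alpha_p=(1+o(1))/a$ for almost all joints.

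We now use a filtered form of the vanishing lemma of [YZ]. Take an integer $N$ that is very large in terms of the configuration, and put
$$B=N/a,\qquad\hat\alpha_p=\lceil N\alpha_p\rceil,\qquad\hat\beta_{p\ell}=\hat\alpha_p-\lfloor N\gamma_\ell\rfloor.$$
For $s\in\mathbb Z$, let $V_s$ be the space of polynomials of degree less than $N$ vanishing to order at least $\hat\alpha_p+s$ at every joint $p$.

Suppose that the expansion of $f\in V_s$ at $p$ contains a monomial $x^v$ with $|v|=\hat\alpha_p+s$. We claim that $v$ lies in the box $0\le v_i<\hat\beta_{p\ell_i}$. Suppose instead that $v_1\ge\hat\beta_{p\ell_1}$. The restriction of $\partial_2^{v_2}\partial_3^{v_3}f$ to $\ell_1$ is nonzero. At each joint $p'$ using $\ell_1$, it vanishes to order at least $\hat\alpha_{p'}-\hat\alpha_p+v_1\ge\hat\beta_{p'\ell_1}$. These orders sum to at least $N$, a contradiction.

Thus $V_{s+1}$ is cut out of $V_s$ by one linear condition for each pair $(p,v)$ with $v$ in the box at $p$ and $|v|=\hat\alpha_p+s$. For very negative $s$, the space $V_s$ has dimension $\binom{N+2}3$.

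The boxes contain $(JW+o(1))N^3=(\frac16+o(1))N^3$ lattice points in total. Fix a small $\eta>0$ and take $s=\lceil(2-\eta)B\rceil$. Almost every box has $\Omega(\eta^3B^3)$ points with $|v|\ge\hat\alpha_p+s$. So $\Omega(\eta^3N^3)$ of the conditions are not imposed on the way to $V_s$, and $V_s\ne0$ for large $a$. Letting $\eta\to0$ slowly proves part 3. ∎

**Lemma 5.** There is a squarefree polynomial $G$ of degree at most $(1+o(1))a$ with $\mu_\ell(G)=2$ for almost all lines.

*Proof.* Take $f$ from Lemma 4. By that lemma and (3), almost all lines have $\mu_\ell(f)\ge(2-o(1))B$, and almost all joints use three such lines. Summing (3) over the lines gives
$$\sum_p\sum_iw_i(f)\le naB=(3+o(1))BJ.$$
Together with (2), this shows that at almost all joints
$$\mu_p(f)=(3+o(1))B,\qquad\mu_{\ell_i}(f)=(2+o(1))B,\qquad w_i(f)=(1+o(1))B.$$
Almost every line is used by such a joint.

Factor $f=\prod_g g^{m_g}$ into irreducibles. If $g$ vanishes at such a joint, then some $w_i(g)\ge1$ by (2), so $m_g\le w_i(f)=(1+o(1))B$.

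A general directional derivative of $f$ of order $m_g$ is not divisible by $g$. It vanishes along $\ell$ to order at least $\mu_\ell(f)-m_g$. Bézout's theorem in a general plane gives
$$\sum_\ell\mu_\ell(g)\bigl(\mu_\ell(f)-m_g\bigr)\le\deg g\,\deg f.$$
Consequently the nonnegative numbers
$$\Theta_\ell=\sum_gm_g\,\mu_\ell(g)\bigl(\mu_\ell(f)-m_g\bigr)$$
satisfy $\sum_\ell\Theta_\ell\le a^2B^2=(2+o(1))B^2n$.

For almost every line, $\sum_gm_g\mu_\ell(g)=(2+o(1))B$, and each contributing factor has $m_g\le(1+o(1))B$. Thus $\Theta_\ell\ge(2-o(1))B^2$. It follows that almost every line has $\Theta_\ell=(2+o(1))B^2$, and therefore
$$\sum_gm_g\,\mu_\ell(g)\,|B-m_g|=o(B^2).$$
Let $G$ be the product of the factors with $|m_g-B|\le\eta B$, where $\eta\to0$ slowly. Then $\deg G\le a/(1-\eta)$. For almost all lines the other factors contribute $o(B)$ to $\mu_\ell(f)$, so the integer $\mu_\ell(G)$ equals $2$. ∎

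## 3. Proof of stability

We first need a version of the Cayley–Salmon bound that improves when the surface has many singular lines.

**Lemma 6.** Let $X$ be an irreducible non-ruled surface of degree $k$ whose singular locus contains $s$ lines. Then $X$ contains at most $25\,(k(k-1)-2s)$ lines.

*Proof.* Fix a finite set $\Lambda$ of lines on $X$, and choose general affine coordinates $x,y,z$. Projection along the $z$-axis gives a finite map $\pi:\tilde X\to\mathbb P^2$ of degree $k$ from the normalization of $X$. It is unramified over the general point at infinity.

Let $\Gamma$ be the preimage of a general line. By Bertini's theorem, $\Gamma$ is smooth and irreducible. It normalizes a plane section of $X$ with at least $s$ singular points, so its genus is at most $\binom{k-1}2-s$. By Riemann–Hurwitz, the ramification indices $r_P$ of $\pi|_\Gamma$ satisfy
$$\kappa:=\sum_{P\in\Gamma}(r_P-1)\le k(k-1)-2s.$$

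Regard $z$ as an algebraic function of $x,y$. Let $\Psi\in\mathbb C(X)$ be the resultant of the two binary forms $(\sigma\partial_x+\tau\partial_y)^2z$ and $(\sigma\partial_x+\tau\partial_y)^3z$ in $\sigma,\tau$. By (F2), $\Psi\ne0$, so $\Psi|_\Gamma\ne0$. Each term of $\Psi$ is a product of three second derivatives and two third derivatives, and so involves twelve differentiations.

Near an affine point $P\in\Gamma$, the map $\pi$ has the form $(v,w)\mapsto(v^r,w)$ in local analytic coordinates, with $r=r_P$ and $\Gamma=\{w=0\}$. The operators $\partial_x,\partial_y$ are holomorphic combinations of $v^{1-r}\partial_v$ and $\partial_w$, and $z$ is holomorphic. Thus $\Psi|_\Gamma$ is regular at $P$ if $r=1$. Otherwise it has a pole of order at most $12r\le24(r-1)$.

At infinity use $v=1/x$ and $w=y/x$. There $z$ has at most a simple pole along $v=0$, while $\partial_x=-v(v\partial_v+w\partial_w)$ and $\partial_y=v\partial_w$ each raise the order in $v$. So $\Psi$ is regular there. Hence $\Psi|_\Gamma$ has at most $24\kappa$ poles, and so at most $24\kappa$ zeros.

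For each line of $\Lambda$, choose a curve in $\tilde X$ over it, and a point $P$ where that curve meets $\Gamma$. These points are distinct and affine. If $r_P=1$, the local graph of $z$ contains a piece of the line. Both binary forms then vanish in its direction, so $\Psi(P)=0$. At most $\kappa$ points have $r_P>1$. Hence $|\Lambda|\le25\kappa$. ∎

**Lemma 7.** Suppose a family of planes and smooth quadrics has total degree at most $(1+o(1))a$, and almost all lines of $L$ lie on exactly two of its members. Then only $o(a)$ members are quadrics.

*Proof.* By Bézout's theorem and counting, all but $o(a^2)$ pairs of quadrics share four lines that lie on no third member. By Turán's theorem, it suffices to rule out five quadrics $Q_0,\dots,Q_4$ that are pairwise related in this way. Any two of them meet in a curve of type $(2,2)$, so they share exactly two lines from each ruling.

Identify one ruling of $Q_0$ with $\mathbb P^1$. Let $A_i\subset\mathbb P^1$ be the pair of its lines lying on $Q_i$. The pairs $A_1,\dots,A_4$ are disjoint.

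Fix $i\geq1$, and let $\lambda,\lambda'$ be the other two lines of $Q_0\cap Q_i$. The chosen ruling identifies each of them with $\mathbb P^1$. The ruling of $Q_i$ transversal to them gives a projectivity $\lambda\to\lambda'$, and thus an automorphism $\sigma$ of $\mathbb P^1$. Its fixed set is exactly $A_i$.

For $j\ne0,i$, the quadric $Q_j$ meets both $\lambda$ and $\lambda'$ exactly in $A_j$. It also contains two lines of the transversal ruling of $Q_i$. So $\sigma(A_j)=A_j$, and $\sigma$ swaps the two points of $A_j$. In a coordinate with $A_i=\{0,\infty\}$, this forces $\sigma(t)=-t$ and $A_j=\{t_0,-t_0\}$.

Hence the binary quadratic forms with root sets $A_1,\dots,A_4$ are pairwise orthogonal for the discriminant form. They are non-isotropic, since their roots are distinct. This is impossible in a three-dimensional space. ∎

*Proof of Theorem 2.* It suffices to show, for every near-extremal sequence, that almost all lines lie on exactly two of some $(1+o(1))a$ planes.

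Take $G$ from Lemma 5. Call a joint *regular* if its three lines have $\mu_\ell(G)=2$ and $\mu_p(G)=3$. Almost all joints satisfy the first condition, which implies $\mu_p(G)\ge3$ by (2). Summing (3) then shows that almost all joints are regular.

Call a line *regular* if it is used by at least $0.9a$ regular joints. Almost all lines are regular. Each regular line either lies on exactly two components of $\{G=0\}$, or lies on only one and is singular on it.

For a component $X$ of degree $k_X$, let $s_X$ count the regular lines singular on $X$, and put $\kappa_X=k_X(k_X-1)-2s_X$. The genus formula for a general plane section gives $\kappa_X\ge0$. Distinct components share at most $k_Xk_{X'}$ lines, so
$$\sum_X\kappa_X\le(\deg G)^2-2\,\#\{\text{regular lines}\}\le o(a^2).\tag{5}$$
By Lemma 6, the non-ruled components contain $o(a^2)$ lines in total.

Let $X=\{g=0\}$ be a component through a regular joint. Equality holds in (2) for $G$, hence for $g$. So $X$ contains at least two of the three lines used. If one of them is singular on $X$, then $X$ contains all three, because $\mu_p(g)\ge2$ and $w_i(g)\le w_i(G)=1$.

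Thus a regular line on $X$ meets other lines of $X$ in at least $0.9a$ points. If it is singular on $X$, it meets at least $1.8a$ other lines of $X$.

A cone other than a plane therefore contains no regular line, since its lines meet only at the vertex. If $X$ is as in (F3), then $s_X\le2$ because $k_X<1.8a$. Now (5) gives $k_X=o(a)$, and (F3) shows that $X$ contains at most two regular lines.

So almost all lines lie on exactly two of the components that are planes or smooth quadrics. By Lemma 7 only $o(a)$ of these are quadrics, and they account for $o(a^2)$ of these lines. ∎

## 4. Counting joints against a frame

An exact count has to allow for quadrics. Indeed, $m$ general tangent planes of a smooth quadric meet each other and the quadric in $n=\binom m2+2m$ lines. These form $\binom m3+2\binom m2=K(n)$ joints.

A *frame* is a finite set of planes and smooth quadrics, called *members*. Write $d_S=\deg S$ and $D=\sum_Sd_S$, and let $q$ be the number of quadrics.

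A line of $L$ is *good*, *single* or *free* according as it lies on at least two members, on exactly one, or on none. Single and free lines are *extra*. Let $e$ be the number of extra lines, $e_0$ the number of free lines, and $e_S$ the number of single lines on $S$.

Assign each good line to one pair of members containing it. If it lies on three or more members, choose a pair of equal degree. Let $\lambda_{ST}$ be the number of lines assigned to $\{S,T\}$, and put
$$u_{ST}=d_Sd_T-\lambda_{ST}\geq0,\qquad u_S=\sum_{T\ne S}u_{ST},\qquad u=q+\sum_{\{S,T\}}u_{ST}.$$
There are $\binom D2-u$ good lines, so
$$n=\binom D2-u+e.\tag{6}$$
Let $C_{ST}$ be the union of the components of $S\cap T$ other than the lines assigned to $\{S,T\}$. It has degree at most $u_{ST}$ and contains no extra line.

A frame is *tight* if $u+e=o(a^2)$ and every member $S$ contains at least $d_SD-o(a)$ lines of $L$ that lie on exactly one other member. In this section the frame is tight. Then $D=(1+o(1))a$ and $u_S=o(a)$. Also, almost all lines lie on exactly two members, so $q=o(a)$ by Lemma 7.

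**Lemma 8.** Every point lies on $o(a)$ member planes. Two member quadrics share at most one line. In particular, $u\ge q+3\binom q2\ge q^2$.

*Proof.* Almost all lines lie on two member planes. By Lemma 4, almost every joint is therefore the unique common point of some three member planes. If $k$ member planes pass through one point, then $J\le\binom D3-\binom k3+1+o(a^3)$. So $k=o(a)$.

If two quadrics share two lines, then so do their duals. The intersection of the duals then lies in at most four planes. Hence every common tangent plane of the two quadrics passes through one of four points. But all except $o(a)$ member planes contain a line of each quadric, and so are tangent to both. This contradicts the first assertion. ∎

A joint is *triangular* if, for some three members, it lies on a line assigned to each of their three pairs. Let $N_k$ count the non-triangular joints that use exactly $k$ extra lines.

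Define a graph on $D$ vertices as follows. A plane gives one vertex, and a quadric gives an ordered pair of non-adjacent vertices. If $\lambda_{ST}=1$, join the first vertices of $S$ and $T$. If $\lambda_{ST}=2$, then the members are a plane and a quadric by Lemma 8, and we include both possible edges. The graph has $u$ non-edges. Let $P$ be the number of pairs of non-edges sharing a vertex. Since $u_S=o(a)$, we have $P\le u\cdot o(a)$.

**Lemma 9.** $\displaystyle J\le\binom D3-u(D-2)+P+N_0+N_1+N_2+N_3.$

*Proof.* By inclusion–exclusion, the graph has at most $\binom D3-u(D-2)+P$ triangles. It suffices to show that three members give no more triangular joints than triangles.

We may assume that their three values of $\lambda$ are positive, so they give at least one triangle. If two of the values are $1$, they give at most one triangular joint. Otherwise the values are $1,2,2$, and there are two cases. Two planes and a quadric give two triangles and at most two joints. For two quadrics and a plane, the line assigned to the two quadrics is not in the plane, so there is at most one joint. ∎

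**Lemma 10.** $P+N_0\le\binom u2$, and $N_0\le uD/4+O(qD)$.

*Proof.* Let $p$ be counted by $N_0$. The three pairs to which its lines are assigned have no common member, since members are smooth. They also do not form a triangle. So two of them are disjoint, say $\{S_1,S_2\}$ and $\{S_3,S_4\}$, with lines $\ell_{12}$ and $\ell_{34}$.

Among the four cross pairs, those with an assigned line through $p$ form a matching, since $p$ is not triangular. After relabelling, therefore,
$$p\in C_{13}\cap C_{24}.$$

*First bound.* Charge $p$ to $\{S_1,S_2,S_3,S_4\}$. We claim that this set receives at most
$$M=u_{12}u_{34}+u_{13}u_{24}+u_{14}u_{23}$$
charges. The sum of $M$ over all four-element sets is at most the number $\binom u2-P$ of disjoint pairs of non-edges, so the claim suffices.

If the four members have finite intersection, the claim follows from Bézout's inequality for the three pairs of curves.

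Otherwise they share an irreducible curve $C$. By our convention, $C$ is not assigned to a pair of unequal degrees. With Lemma 8, this gives $\lambda_{ij}\le1$ for all six pairs. The number of charges is at most
$$\lambda_{12}\lambda_{34}+\lambda_{13}\lambda_{24}+\lambda_{14}\lambda_{23}\le3.$$
If $C$ is assigned to none of the six pairs, then all $u_{ij}\ge1$, and $M\ge3$. Otherwise $C$ is a line, at least five $u_{ij}$ are positive, and $M\ge2$. At least two of the six pairs have equal degrees, and for such a pair $C$ is the only common line. So some $\lambda_{ij}=0$, and there are at most two charges.

*Second bound.* Discard the $O(qD)$ points where a line assigned to some $\{S,T\}$ meets another component of $S\cap T$. For each remaining $p$, the only components of $S_1\cap S_2$ and $S_3\cap S_4$ through $p$ are $\ell_{12}$ and $\ell_{34}$. In particular, no irreducible curve through $p$ lies on all four members.

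Count tuples $(p,\{S,T\},C,U)$ in which $C$ is a component of $C_{ST}$, $U$ is a member not containing $C$, and $p\in C\cap U$. By Bézout's theorem there are at most $uD$ tuples.

For a remaining $p$, take a component $C$ of $C_{13}$ through $p$. If $C$ lies on neither $S_2$ nor $S_4$, these two members give two tuples. If $C\subset S_2$, then $C=\ell_{12}$ is also a component of $C_{23}$, so $U=S_4$ gives two tuples. The case $C\subset S_4$ is symmetric. A component of $C_{24}$ through $p$ is different from $C$ and gives two more tuples. So each remaining $p$ occurs in at least four tuples. ∎

Split the joints counted by $N_1$ into three types, whose numbers we denote by $A$, $Y$ and $Z$.

* Type $A$: the extra line is single.
* Type $Y$: the extra line is free, and the joint lies on at least three members.
* Type $Z$: the extra line is free, and the joint lies on exactly two members.

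For an extra line $\ell$, let $k_\ell$, $h_\ell$ and $y_\ell$ be the numbers of joints using $\ell$ that are counted by $N_2$, $N_3$ and $Y$, respectively.

**Lemma 11.**

(a) A single line on $S$ is used by at most $u_S$ non-triangular joints that also use a good line not on $S$. These include all its joints of type $A$, and all its $N_2$-joints whose second extra line lies on $S$.

(b) An extra line is used by at most $u-q$ joints of types $A$ and $Y$.

(c) A joint of type $Z$ is a point of tangency of a member plane and a member quadric. Hence $Z\le qD$, and a free line is used by at most $2q$ such joints.

(d) We have $k_\ell\le D$ and $k_\ell+2h_\ell\le e-1$, so $N_2+N_3\le\binom e2$. If $\ell$ is free, then $2k_\ell+3y_\ell\le D$.

*Proof.* (a) If the good line is assigned to $\{T,T'\}$, the joint lies on $C_{ST}\cup C_{ST'}$, because it is not triangular. The single line meets $\bigcup_TC_{ST}$ in at most $u_S$ points. The second assertion holds because $S$ is smooth.

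(b) Each of these joints lies on some $C_{ST}$, and these curves have total degree at most $u-q$.

(c) Both good lines lie on both members. By Lemma 8, the members are a plane and a quadric, and they are tangent at the joint.

(d) Distinct joints on $\ell$ use distinct other lines. The members not containing $\ell$ have at most $D$ incidences with points of $\ell$. An $N_2$-joint lies on at least two members, and a $Y$-joint lies on at least three. ∎

## 5. Proof of Theorem 1

Suppose that $J>K(n)$ occurs for infinitely many $n=\binom a2+b$. For each relevant $a$, take a counterexample with $b$ least. By (1), this gives a near-extremal sequence. Since $K(n)-K(n-1)=b-1$ for $b\ge1$, minimality implies that
$$\text{every line is used by at least $b$ joints.}\tag{7}$$
We pass to subsequences freely, and assume that $b/a\to\theta\in[0,1]$.

Write $\|x\|$ for the distance from $x$ to the nearest integer, and put $\phi(x)=\|x\|(1-\|x\|)/2$. Then $\phi\le1/8$. The function $\phi$ is subadditive, since $s(1-s)$ is increasing and concave on $[0,1/2]$ and vanishes at $0$.

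### Step 1. Choosing a frame

Theorem 2 and (6) give a frame with $u+e\le\delta^5a^2$, where $\delta\to0$. We may assume that $\delta\ge a^{-1/10}$. Among all frames, choose one minimizing
$$(1-\delta)u+\delta e=(1-\delta)\binom D2+\delta n-\#\{\text{good lines}\}.$$
It satisfies $u+e\le\delta^4a^2$.

Deleting a member $S$ cannot lower this quantity. So $S$ contains at least $(1-\delta)d_S(D-2)$ lines lying on exactly one other member. Hence the frame is tight, and $u_S=O(\delta a)$.

Adding a member cannot lower the quantity either. So a non-member plane or smooth quadric $R$ contains at most
$$(1-\delta)d_R(D+\tfrac12)\le(1-\delta/2)\,d_RD\tag{8}$$
single lines.

### Step 2. Decomposing the extra lines

As long as some plane or irreducible quadric contains more than $\delta^2a$ of the remaining extra lines, remove all those lines as one *class*. This produces $r\le\delta^2a$ classes and a remainder.

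A line outside the first $i$ classes meets the surface of the $i$th class at most twice. So lines from different parts meet in at most $2re$ points. By (F4), the remainder has $O(\delta^2ae)$ intersection points. A class on a quadric cone has only one intersection point. Also, $N_3\le e^{3/2}\le\delta^2ae$ by (1).

Let $E_1,E_2,\dots$ be the classes whose surfaces $R_i$ are non-member planes or non-member smooth quadrics. Put $d_i=\deg R_i$ and $e_*=e-\sum_i|E_i|$. Let $X_i$ count the $N_2$-joints whose two extra lines belong to $E_i$.

Each member contains at most $4r$ lines of $\bigcup_iE_i$. Thus the joints in Lemma 11(a) number at most
$$\sum_Su_Se_S\le8ru+O(\delta ae_*).$$
Altogether,
$$N_1+N_2+N_3\le Y+\sum_iX_i+O\bigl(\delta ae_*+\delta^2a(u+e)+qa\bigr).\tag{9}$$

Introduce the normalized quantities
$$t=\frac uD,\quad z=\frac{e_0}D,\quad y=\frac Y{D^2},\quad x_i=\frac{|E_i|}{d_iD},\quad z_i=\frac{\#\{\text{free lines in }E_i\}}D,$$
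$$\xi_i=\frac{d_ix_i}2-\frac{X_i}{D^2},\qquad\xi=\frac{e_*}{2D}+\sum_i\xi_i=\frac e{2D}-\sum_i\frac{X_i}{D^2}.$$

The lines of $E_i$ have at most $|E_i|^2/(2d_i)$ intersection points. Moreover $X_i\le d_iD^2/2$, since each joint counted by $X_i$ uses a good line not on $R_i$. These two bounds give the first inequality below. The others follow from Lemma 11(b) and (d), summed over lines:
$$\xi_i\ge\frac{d_i}2\bigl(x_i-\min(x_i^2,1)\bigr),\qquad\xi_i\ge\frac{z_i}4,\tag{10}$$
$$\xi\ge\frac z4+\frac{3y}4,\qquad y\le\frac z3,\qquad y\le tz.\tag{11}$$
In particular, $\xi-y\ge\xi/3\geq0$.

If $x_i\le1-\delta/4$, then (10) gives $\xi_i\ge\delta d_ix_i/8$. Otherwise (8) gives $z_i\ge\delta d_ix_i/4$, so $\xi_i\ge\delta d_ix_i/16$. Therefore
$$\xi\ge\frac{\delta e}{16D},\qquad\xi\ge\frac{e_*}{2D}.\tag{12}$$

### Step 3. The main inequality

The piecewise linear function through the points $(\binom k2,\binom k3)$, $k\ge1$, is convex. Its value at $n$ is $K(n)+b(a-b)/2$, and its right slope at $\binom D2$ is $(D-1)/2$. By (6),
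$$K(n)\ge\binom D3+\frac{(e-u)(D-1)}2-\frac{b(a-b)}2.$$
Since $J>K(n)$, Lemma 9 yields
$$\Bigl(\frac{u(D-3)}2-P-N_0\Bigr)+\Bigl(\frac{e(D-1)}2-N_1-N_2-N_3\Bigr)<\frac{b(a-b)}2.$$
Divide by $D^2$ and apply Lemma 10 and (9). The errors are controlled by (12), by $P\le u\cdot o(a)$ and by $q\le\sqrt u$. We obtain
$$\max\Bigl(\frac t4,\frac{t(1-t)}2\Bigr)+\xi-y\le\phi(\theta)+o(1+t+\xi).\tag{13}$$

As $\xi-y\ge\xi/3$, both $t$ and $\xi$ are bounded. So the error in (13) is $o(1)$, and $t\le1/2+o(1)$. By (12), $e=O(a/\delta)$. Equation (6) now gives $|D-a|=O(1/\delta)$, and then
$$\frac eD=\frac{e_*}D+\sum_id_ix_i\equiv\theta+t+o(1)\pmod 1.\tag{14}$$
By (10) we have $\xi_i\ge d_i\phi(x_i)$. Subadditivity therefore gives
$$\xi\ge\phi(\theta+t)-o(1).\tag{15}$$

A free line is used by at most $D/2$ joints that also use a good line. So (7) and (1) give $e_0(b-D/2)\le3e^{3/2}=o(a^2)$. Hence
$$\theta>1/2\quad\Longrightarrow\quad e_0=o(a).\tag{16}$$

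We claim that $y\to0$. Pass to a subsequence on which $t,z,y,\xi$ converge, and in this paragraph let the letters denote their limits. Suppose that $y>0$. Then $t,z>0$ by (11), so $\theta\le1/2$ by (16). Also $t<1/2$ by (13). Since $\xi-y\ge z(1-t)/4$ by (11), inequality (13) gives
$$z\le\frac1{2(1-t)}-2t<\frac12-t.$$
But (13) and (15) give
$$y\ge\phi(t)+\phi(\theta+t)-\phi(\theta)=t(1-\theta-t)\ge t(\tfrac12-t)>tz,$$
contradicting (11). This proves the claim.

Consequently,
$$\frac{t(1-t)}2+\xi\le\phi(\theta)+o(1).\tag{17}$$

### Step 4. Improving the frame

Put $\rho_i=\min(x_i,|1-x_i|)$ and
$$\tau=t+\frac{e_*}D+\sum_id_i\rho_i.$$
Let $\rho$ be the largest of $t$ and those $\rho_i$ with $x_i\le1$. Then $\rho\le\tau$ and $\rho\le1/2+o(1)$. By (10), (17) and (14),
$$\frac{\tau(1-\rho)}2\le\phi(\theta)+o(1),\qquad\|\theta\|\le\tau+o(1).$$
Pass to limits $\bar\tau$ and $\bar\rho$. The first inequality gives $\bar\tau\le1/2$. The second then gives $\phi(\theta)\le\bar\tau(1-\bar\tau)/2$. Hence $\bar\rho=\bar\tau$.

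There are two possibilities.

* We have $t\to\bar\tau$. Then $\xi\to0$ by (17), and we distinguish no class.
* Otherwise $\rho=\rho_{i_0}\to\bar\tau>0$ for a distinguished index $i_0$. Then $t\to0$, $d_{i_0}=1$ and $x_{i_0}\le1-\bar\tau+o(1)$. Also $\xi_{i_0}\ge\phi(\theta)-o(1)$, so the other $\xi_i$ sum to $o(1)$ by (17).

In both cases, using $z_i\le4\xi_i$ and summing over the undistinguished classes, we get
$$\frac{e_*}D+\sum_{i\ne i_0}(d_i\rho_i+z_i)=o(1).\tag{18}$$

Add to the frame every undistinguished $R_i$ with $x_i>1/2$. Their total degree is $\Delta\le2e/D=O(1/\delta)$. By (18), each of them contains at least $d_iD-o(a)$ previously single lines, and at least $\Delta D-o(a)$ lines become good. So $u$ increases by at most $\binom\Delta2+o(a)=o(a)$.

Any member shares at most $4\Delta=o(a)$ lines with the new members other than itself. Hence the enlarged frame is tight. By (18), only $o(a)$ extra lines remain outside the distinguished class.

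From now on all notation refers to the enlarged frame. Section 4 and (16) still apply, and one of the following holds.

* **(I)** $e=o(a)$ and $u\le(1/2+o(1))a$.
* **(II)** $u=o(a)$, $\limsup e/a<1$, and all but $o(a)$ extra lines lie in one non-member plane $R$.

By Lemmas 9 and 10,
$$J\le\binom D3-u(D-2)+\binom u2+N_1+N_2+N_3.\tag{19}$$

### Step 5. The exact count

**Case 1: $u>e$.** Here (II) implies (I), so (I) holds. Put $c=u-e$. Then $n=\binom D2-c$ with $1\le c<D$, so
$$K(n)=\binom{D-1}3+\binom{D-1-c}2=\binom D3-c(D-2)+\binom c2.$$
By Lemma 11, each extra line is used by at most $D/3+o(a)$ of the $N_1$-joints, and $N_2+N_3\le\binom e2\le e\cdot o(a)$. Also $\binom u2-\binom c2\le eu$. Thus (19) gives
$$J-K(n)\le e\bigl(-D+u+D/3+o(a)\bigr)\le0,$$
a contradiction.

**Case 2: $u\le e$.** Here (I) implies (II), with any non-member plane $R$, so (II) holds. By (6), $D=a$ and $e=b+u$. In particular, $e/a\to\theta<1$. Inequality (19) becomes
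$$J-K(n)\le N_1+N_2+N_3-\binom e2-u(a-1-e).\tag{20}$$
We show that the right side is at most zero. Since $N_2+N_3\le\binom e2$, this holds whenever $N_1\le u(a-1-e)$. If $u=0$, then $N_1=0$ by Lemma 11. So assume that $u\ge1$.

By (II), every member has $e_S=o(a)$. Hence $A\le\sum_Su_Se_S\le u\cdot o(a)$.

For a member quadric $Q$, the tangent planes at points of $Q\cap R$ all pass through the pole of $R$ with respect to $Q$. By Lemma 8, only $o(a)$ of them are members. The free lines outside $R$ meet $Q$ in $o(a)$ points. Hence $Z\le q\cdot o(a)$.

*Suppose that $\theta\ne1/2$.* By Lemma 11(b), $N_1\le u(e_0+o(a))$. This is at most $u(a-1-e)$: use $e_0\le e$ if $\theta<1/2$, and (16) if $\theta>1/2$.

*Suppose that $\theta=1/2$ and $2e\le a-1$.* Then $Z\le qe$ and $A+Y\le(u-q)e$. So $N_1\le ue\le u(a-1-e)$.

*Suppose that $\theta=1/2$ and $2e\ge a$.* We have
$$N_2+N_3+Y=\sum_{\ell\text{ extra}}\Bigl(\frac{k_\ell}2+\frac{h_\ell}3+y_\ell\Bigr).$$
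A single line contributes at most $(e-1)/2$. By Lemma 11(b) and (d), a free line contributes at most
$$\frac{e-1}6+\frac{k_\ell}3+y_\ell\le\frac{e-1}6+\frac a6+\frac{y_\ell}2\le\frac{e-1}2+\frac13+\frac u2\le\frac{e-1}2+\frac{5u}6.$$
So the right side of (20) is at most
$$u\Bigl(\frac{5e}6-(a-1-e)+o(a)\Bigr)=ua\Bigl(-\frac1{12}+o(1)\Bigr)<0.$$

Every case contradicts $J>K(n)$. This proves Theorem 1. ∎

## 6. Proof of Theorem 3

We use part of the classical Reye configuration. In $\mathbb P^3(\mathbb R)$, take the twelve points $[\mathbf e_i\pm\mathbf e_j]$ and the sixteen lines
$$x_k=0,\qquad\sum_{i\ne k}\pm x_i=0\qquad(k=1,2,3,4).$$
Each point lies on four of the lines, and any three of these four are non-coplanar. By symmetry it suffices to check this at $[\mathbf e_1-\mathbf e_2]$. In the quotient coordinates $(x_1+x_2,x_3,x_4)$, the four directions are $(1,\pm1,0)$ and $(1,0,\pm1)$.

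Delete the four lines $x_k=\sum_iC_{ki}x_i=0$, where
$$C=\begin{pmatrix}0&1&1&1\\1&0&1&-1\\1&-1&0&1\\1&1&-1&0\end{pmatrix}.$$
If $\{i,j,k,l\}=\{1,2,3,4\}$, then orthogonality of rows $k$ and $l$ shows that the $k$th and $l$th deleted lines contain different points of the pair $[\mathbf e_i\pm\mathbf e_j]$. So each of the twelve points loses exactly one line. The remaining twelve lines have at least twelve joints, whereas $K(12)=11$.

Now let $d\ge4$, and suppose that $r$ lines in a hyperplane $H_0\subset\mathbb P^d(\mathbb R)$ form $j>K_{d-1}(r)$ joints within $H_0$. For large $a$, choose hyperplanes $H_1,\dots,H_a$ one at a time, with $d-1$ of them through each of these joints, and otherwise generically. When a hyperplane is required to pass through a joint, that joint lies on at most $d-1$ earlier hyperplanes, counting $H_0$. So $H_0,\dots,H_a$ can be kept in general position.

Add the $\binom a{d-1}$ lines cut out by $H_1,\dots,H_a$. They form $\binom ad$ joints outside $H_0$, and each of the $j$ old joints gains a line transversal to $H_0$. By the Kruskal–Katona theorem, for large $a$,
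$$J_d\Bigl(\binom a{d-1}+r\Bigr)\ge\binom ad+j>\binom ad+K_{d-1}(r)=K_d\Bigl(\binom a{d-1}+r\Bigr).$$
Induction on $d$ completes the proof. ∎
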